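\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\Crys}{\mathfrak{Crys}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hH}{\widehat H}
\newcommand{\gp}[1]{\langle #1\rangle}

\title[Torsion-free groups with indecomposable holonomy]
{Torsion-free groups with indecomposable holonomy group: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bovdi, Gudivok and Rudko showed that torsion-free generalized crystallographic
groups with indecomposable holonomy group $C_{p^s}$, $s\ge3$, have unbounded
dimension. We give a one-page proof from first principles, using a lattice
defined by two congruences. We also derive their classifications for $C_{p^2}$
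and $C_2\times C_2$ without using the lists of indecomposable lattices of these
groups.
\end{abstract}

\maketitle

\section*{Introduction}

A crystallographic group is an extension of a lattice $\Z^m$ by a finite group
acting faithfully on it, the \emph{holonomy group}. The torsion-free ones, or
\emph{Bieberbach groups}, are the fundamental groups of compact flat manifolds.
This paper concerns those whose lattice is an indecomposable module.

Charlap \cite{Ch} classified the Bieberbach groups with holonomy of prime order,
and Hiller \cite{Hi} studied holonomy $C_{p^2}$. Hiss and Szczepa\'nski
\cite{HS} showed that a nontrivial holonomy group of a Bieberbach group cannot
act irreducibly.

Bovdi, Gudivok and Rudko \cite{BGR1} proved three theorems on the indecomposable
case. The first gives groups of unbounded dimension with holonomy $C_{p^s}$,
$s\ge3$. Its proof quotes the indecomposability of a family of block matrix
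representations, and then excludes torsion by changes of basis in a power of the
generating matrix. The sequel \cite{BGR2} follows the same route. The other two
theorems are obtained by going through the known indecomposable lattices of
$C_{p^2}$ (see \cite{HR}) and of $C_2\times C_2$ (Nazarova \cite{Na}).

Our main purpose is a short, self-contained proof of the first theorem. Gluing
four rational components along a Jordan block is an old way to obtain
indecomposable lattices. It goes back to Dade \cite{Da}, and the same gluing
appears for $C_2\times C_2$ in \cite{DP2}. What we add is the observation that,
when the gluing is written as two congruences, the first congruence already
excludes torsion.

For $C_{p^2}$ we use the viewpoint of Heller and Reiner \cite{HR}, who study a
lattice through its fixed points under the subgroup of order $p$. Instead of
classifying all lattices, we split off the required summand directly.

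For $C_2\times C_2$ we show that, apart from a few families of syzygies, every
nonfree indecomposable lattice is periodic. This is also a consequence of the
known classification \cite{Na,Bu}, but we prove it directly. Periodic lattices
are then excluded by the idea behind Carlson's connectedness theorem \cite{Ca}.
The cohomology groups of the remaining lattices are known; see Drozd and Plakosh
\cite{DP1}.

We keep the notation of \cite{BGR1}. Let $G$ be a finite $p$-group, let $K$ be
$\Z$, its localization $\Z_{(p)}$, or the ring $\Z_p$ of $p$-adic integers, and
let $F\supset K$ be a field. A \emph{lattice} is a $KG$-module that is free of
finite rank over $K$. For a faithful lattice $M$ put $FM=F\otimes_KM$. A
$1$-cocycle $T\colon G\to FM/M$ defines the group
\[
\Crys(G;M;T)=\{(g,x): g\in G,\ x\in T(g)\},\qquad
(g,x)(g',x')=(gg',\,x+gx').
\]
(This is the product of \cite{BGR2}. For abelian $G$ the product of \cite{BGR1}
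gives the opposite group, which is isomorphic to it.) The \emph{dimension} of the
group is the rank of $M$. A torsion-free group of this kind is called
\emph{indecomposable} if $M$ is indecomposable.

The group is the extension of $M$ by $G$ given by the class of $T$ in
$H^1(G,FM/M)\cong H^2(G,M)$. It is torsion-free exactly when this class has
nonzero restriction to every subgroup of order $p$. We then call the class
\emph{special}.

\section*{Main results}

\begin{theorem}
Let $K$ be $\Z$, $\Z_{(p)}$ or $\Z_p$, and let $s\ge3$. For every $n\ge1$ there
is a torsion-free indecomposable group $\Crys(C_{p^s};M;T)$ of dimension
$n(p^s-p^{s-1}+p^2)$. In particular, the dimensions of such groups are unbounded.
\end{theorem}

For $G=\gp a\cong C_{p^2}$ write
\[
\lambda=a-1,\qquad \Phi=1+a+\dots+a^{p-1},\qquad N=1+a^p+\dots+a^{p(p-1)}.
\]
Let $X_h\subset KG$ and $U_h\subset KG\oplus KG$ be the submodules generated by
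the following elements $\omega$ and $y$. Each contains the fixed vector
$u=Ny-\lambda^h\omega$.
\[
\begin{array}{llll}
X_h\ \ (0\le h\le p-2):& \omega=\lambda N,& y=\Phi+\lambda^{h+1},& u=\Phi N;\\[2pt]
U_h\ \ (1\le h\le p-2):& \omega=(\lambda N,N),& y=(\Phi+\lambda^{h+1},\lambda^h),&
u=(\Phi N,0).
\end{array}
\]

\begin{theorem}
Let $K$ be $\Z_{(p)}$ or $\Z_p$. Up to isomorphism there are exactly $2p-3$
torsion-free indecomposable groups $\Crys(C_{p^2};M;T)$. They are given by
$M=X_h$ or $M=U_h$, with $T(a)=p^{-2}u+M$.
\end{theorem}

\begin{corollary}
At least $2p-3$ pairwise nonisomorphic classical Bieberbach groups have
indecomposable holonomy group $C_{p^2}$.
\end{corollary}

For $G=\gp a\times\gp b\cong C_2\times C_2$, let $P$ be the tensor product of the
usual periodic resolutions of $K$ over $K\gp a$ and $K\gp b$. It is a free
resolution of $K$ with $KG$-ranks $1,2,3,\dots$. Let $\Omega^jK$ be its $j$th
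syzygy, and let $\Delta_n$ be the dual lattice $(\Omega^{2n}K)^*$. Tensoring $P$
with $K\xrightarrow{2}K$ gives a free resolution of $K/2K$ with $KG$-ranks
$1,3,5,\dots$. Let $W_n$ be its $(n+1)$st syzygy, so that $W_0$ is the ideal
$\m=(2,a-1,b-1)$.

\begin{theorem}
Let $K$ be $\Z$, $\Z_{(2)}$ or $\Z_2$. The table lists, up to isomorphism, all
indecomposable lattices of $C_2\times C_2$ that carry a special class, together
with all their special classes. It therefore gives all torsion-free
indecomposable groups $\Crys(C_2\times C_2;M;T)$.
\[
\begin{array}{|c|c|c|c|c|}\hline
M&\text{rank}&H^2(G,M)&\text{special classes}&t\\ \hline
\Delta_n\ (n\ge1)&4n+1&\F_2[x,y]_{n+1}&\mathcal S_{n+1}&2^{n-1}\\
W_n^*\ (n\ge0)&4n+4&\F_2[x,y]_{n+2}&\mathcal S_{n+2}&2^n\\
\Delta_1^*&5&\Z/4&\pm1&1\\
W_1&8&\F_2&1&1\\ \hline
\end{array}
\]
Here $\F_2[x,y]_d$ is the space of forms of degree $d$,
\[
\mathcal S_d=x^d+x^{d-1}y+y^d+xy(x+y)\,\F_2[x,y]_{d-3},
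\]
and $t$ is the number of special classes up to sign.
\end{theorem}

Theorem 3 is the basis-free form of the third theorem of \cite{BGR1}, with the
same ranks and the same numbers $t$. In \cite{BGR1} the classes are written as
coordinate vectors in particular bases. We give them as binary forms and do not
rederive those coordinates. Distinct classes can give isomorphic groups, as the
closing remark shows.

The three proofs are independent, except that the first two share Lemma 1.

\section*{Preliminary results}

Let $G=\gp a\cong C_{p^s}$, $b=a^{p^{s-1}}$ and $N=1+b+\dots+b^{p-1}$. A fixed
vector $u\in M^G$ defines the cocycle $T_u(a^j)=jp^{-s}u+M$. The following
criterion is standard.

\begin{lemma}
Every cocycle is cohomologous to some $T_u$. The group $\Crys(G;M;T_u)$ is
torsion-free if and only if $u\notin NM$.
\end{lemma}

\begin{proof}
Since $FM=(FM)^G\oplus(a-1)FM$, after subtracting a coboundary we have
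$T(a)=x+M$ with $x$ fixed. Then $T(a^j)=jx+M$, so $u=p^sx$ lies in $M^G$ and
$T=T_u$.

The group has torsion exactly when some element lying over $b$ has order $p$.
These elements are $(b,p^{-1}u+m)$ with $m\in M$, and their $p$th powers are
$(1,u+Nm)$.
\end{proof}

\section*{Proof of Theorem 1}

For $i\in\{0,1,2,s\}$ let $\xi_i$ be a primitive $p^i$th root of unity, and let
$a$ act on $R_i=K[\xi_i]$ as multiplication by $\xi_i$. A bar denotes the ring
homomorphism $R_i\to\F_p$ with $\bar\xi_i=1$, applied entrywise to vectors and
matrices. Let $J$ be the unipotent $n\times n$ Jordan block over $\F_p$. Define
\[
M=\bigl\{(x_0,x_1,x_2,x_s)\in R_0^n\oplus R_1^n\oplus R_2^n\oplus R_s^n:\
\bar x_2=\bar x_0+\bar x_1,\ \ \bar x_s=\bar x_0+J\bar x_1\bigr\}.
\]
Since $a$ does not change residues, $M$ is a submodule. It has finite index in
the direct sum, so it is faithful and has the stated rank. It projects onto each
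$R_i^n$.

\smallskip
\emph{There is a torsion-free extension.} Let $e=(1,0,\dots,0)\in K^n$ and
$u=(pe,0,0,0)\in M^G$. As $s\ge3$, the element $b$ acts trivially on $R_0$, $R_1$
and $R_2$, while $N$ annihilates $R_s$. Hence
\[
Nx=(px_0,\,px_1,\,px_2,\,0)\qquad(x\in M).
\]
So $Nx=u$ would force $x_0=e$ and $x_1=x_2=0$, which violates
$\bar x_2=\bar x_0+\bar x_1$. By Lemma 1, $\Crys(G;M;T_u)$ is torsion-free.

\smallskip
\emph{The lattice $M$ is indecomposable.} Let $\varepsilon$ be an idempotent
endomorphism of $M$. On the four summands $a$ has pairwise coprime minimal
polynomials, so $\varepsilon$ acts componentwise. Since $M$ projects onto
$R_i^n$, the $i$th component is an idempotent matrix $\varepsilon_i$ over $R_i$.
The residues of the elements of $M$ are the quadruples $(y,z,y+z,y+Jz)$ with
$y,z\in\F_p^n$. Therefore, for all $y$ and $z$,
\[
\bar\varepsilon_2(y+z)=\bar\varepsilon_0y+\bar\varepsilon_1z,\qquad
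\bar\varepsilon_s(y+Jz)=\bar\varepsilon_0y+J\bar\varepsilon_1z.
\]
Putting $z=0$ and then $y=0$, we see that the four matrices $\bar\varepsilon_i$
are equal and commute with $J$. An idempotent commuting with a Jordan block is
$0$ or $1$. Replacing $\varepsilon$ by $1-\varepsilon$ if necessary, we may
assume that all $\bar\varepsilon_i$ vanish. Then the entries of
$\varepsilon_i=\varepsilon_i^k$ lie in every power of the kernel of
$R_i\to\F_p$. These powers have zero intersection, so $\varepsilon=0$. \qed

\section*{Proof of Theorem 2}

Let $G=\gp a\cong C_{p^2}$ and $H=\gp{a^p}$, and let $K$ be $\Z_{(p)}$ or $\Z_p$.
The ring $KG$ is local, with maximal ideal $(p,\lambda)$, and
$\Phi\equiv\lambda^{p-1}\pmod p$. Put
\[
\Lambda=K[G/H],\qquad R=KG/(\Phi),\qquad S=KG/(N),\qquad
Q_h=\F_p[\lambda]/(\lambda^{h+1}).
\]
The ring $S=K[\xi_2]$ is a discrete valuation ring. We quote only the
Diederichsen--Reiner theorem for the group of order $p$: \emph{every
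$\Lambda$-lattice is a direct sum of copies of $K$, $R$ and $\Lambda$}
\cite[\S34B]{CR}.

\begin{lemma}
Let $M$ and $M'$ be lattices. A $KG$-homomorphism $f\colon M^H\to M'^H$ with
$f(NM)\subset NM'$ extends to a $KG$-homomorphism $M\to M'$.
\end{lemma}

\begin{proof}
The $S$-module $M/M^H$ is torsion-free, hence free. Lift a basis to elements
$y_k\in M$, and choose $y_k'\in M'$ with $Ny_k'=f(Ny_k)$. A sum $\sum r_ky_k$
with $r_k\in KG$ lies in $M^H$ only if $N$ divides every $r_k$. So
$l+\sum r_ky_k\mapsto f(l)+\sum r_ky_k'$, for $l\in M^H$, is well defined.
\end{proof}

Let $V$ be $X_h$ or $U_h$, and put $B=R$ or $B=\Lambda$ respectively. Then
$KG\omega\cong B$ and $Ku\cap B\omega=0$. The element $\Phi+\lambda^{h+1}$ is a
nonzero polynomial in $a$ of degree less than $p$, so its image in the domain $S$
is nonzero. Hence $ry\in V^H$ only if $N$ divides $r$. Since
$Ny=u+\lambda^h\omega$, this gives
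\[
V^H=Ku\oplus B\omega,\qquad V/V^H\cong S,\qquad
NV=pV^H+KG(u+\lambda^h\omega).
\]
Thus $X_h$ and $U_h$ are faithful, of ranks $p^2$ and $p^2+1$. Moreover, $NV$ is
the kernel of the surjection
\[
\pi\colon V^H\to Q_h,\qquad \pi(\omega)=1,\quad \pi(u)=-\lambda^h.
\]
In particular $u\notin NV$, and $\Crys(G;V;T_u)$ is torsion-free by Lemma 1.

\begin{lemma}
An endomorphism $\theta$ of $V$ with $\theta(u)\notin NV$ is an automorphism.
Consequently $V$ is indecomposable.
\end{lemma}

\begin{proof}
The map induced on $V^H/NV\cong Q_h$ is nonzero on the socle $\F_p\lambda^h$, so
it is bijective. Thus $V^H\subset\theta(V)+NV$.

The fixed vectors of $B\omega$ lie in $K\Phi\omega\subset\ker\pi$. Hence the
coefficient of $u$ in $\theta(u)$ is a unit. Write $\theta(y)=ry+l$ with
$r\in KG$ and $l\in V^H$. Applying $N$ gives
\[
r(u+\lambda^h\omega)+pl=\theta(u)+\theta(\lambda^h\omega).
\]
The last term is annihilated by $\Phi$, because $B=R$ or $h\ge1$, so its
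coefficient of $u$ is zero. Comparing coefficients of $u$ shows that $r$ is a
unit. Therefore $V=\theta(V)+V^H=\theta(V)+NV$. By Nakayama's lemma $\theta$ is
onto, and hence bijective.

If $\varepsilon$ is an idempotent endomorphism, then $\varepsilon$ or
$1-\varepsilon$ sends $u$ outside $NV$, and so is the identity.
\end{proof}

\emph{The list is complete.} Let $M$ be faithful and indecomposable, and let
$v\in M^G\setminus NM$. By Lemma 1 it suffices to find an isomorphism $V\to M$
with $u\mapsto v$, for one of the lattices $V$ above.

Put $L=M^H$ and $L'=\{l\in L:\Phi l=0\}$. Consider the chain
\[
L\supset L'\supset\lambda L\supset\lambda L'\supset\dots\supset
\lambda^{p-1}L\supset\lambda^{p-1}L',
\]
and add $NM$ to each term. The last term becomes $NM$, since
$\lambda^{p-1}L'\subset pL\subset NM$. Let $C$ be the last term containing $v$,
and let $C'$ be the next one. There are two possibilities:
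\begin{itemize}
\item $C=\lambda^hL+NM$ with $0\le h\le p-1$, and we put $B=\Lambda$;
\item $C=\lambda^hL'+NM$ with $0\le h\le p-2$, and we put $B=R$.
\end{itemize}
Choose $x\in L$, with $x\in L'$ if $B=R$, such that $v+\lambda^hx\in NM$. Choose
a linear map $\varphi\colon L\to\F_p$ with $\varphi(C')=0$ and $\varphi(v)=-1$.
Since $C'\supset\lambda^{h+1}L+NM$, the formula
\[
\psi(l)=\sum_{k=0}^h\varphi(\lambda^{h-k}l)\,\lambda^k
\]
defines a $KG$-homomorphism $\psi\colon L\to Q_h$. It satisfies
\[
\psi(NM)=0,\qquad \psi(v)=-\lambda^h,\qquad\text{and}\quad
\psi(L')\subset\lambda Q_h\ \text{ if } B=\Lambda.
\]

Suppose first that we are not in the case $B=\Lambda$, $h\in\{0,p-1\}$. Then $B$
and $h$ belong to one of the lattices $V$. We lift $\psi$ through $\pi$ to a map
$f\colon L\to V^H$, one summand of $L$ at a time.
\begin{itemize}
\item The generator of a summand $\Lambda$ may be sent to any preimage.
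\item A summand $K$ is mapped by $\psi$ into $\F_p\lambda^h=\pi(Ku)$.
\item A summand $R$ is mapped into $\pi(R\omega)$ if $B=R$, and into
$\pi(\lambda\Lambda\omega)$ if $B=\Lambda$. Both $R\omega$ and
$\lambda\Lambda\omega$ are annihilated by $\Phi$.
\end{itemize}
So $f$ exists, $f(NM)\subset NV$ and $f(v)\notin NV$. In the other direction,
$u\mapsto v$, $\omega\mapsto x$ defines a map $g\colon V^H\to L$ with
$g(NV)\subset NM$. By Lemma 2 these maps extend to $f\colon M\to V$ and
$g\colon V\to M$. By Lemma 3, $fg$ is an automorphism. As $M$ is indecomposable,
$g$ is the required isomorphism.

The two remaining cases do not occur. If $B=\Lambda$ and $h=0$, then $\psi$
vanishes on $L'$ and lifts to $f\colon L\to K$. If $B=\Lambda$ and $h=p-1$, then
$Q_h=\Lambda/p\Lambda$ and $\psi$ lifts to $f\colon L\to\Lambda$, the summands
$K$ and $R$ being sent into $K\Phi$ and $\lambda\Lambda$. In both cases $f$
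extends to $M$ by Lemma 2. In the first case $f(v)$ is a unit, so $M=Kv$. In the
second, $\lambda^h\psi(x)=-\psi(v)=\lambda^h$, so $f(x)$ is a unit and
$M=\Lambda x$. Neither lattice is faithful.

\smallskip
\emph{The groups are distinct.} In $\Crys(G;V;T_u)$ the subgroup $V$ consists of
the elements with finitely many conjugates. So the abstract group determines
$|V/pV|$, and hence the rank of $V$. It also determines $|V^H/NV|=p^{h+1}$. These
two invariants separate the $(p-1)+(p-2)$ groups. \qed

\smallskip
To obtain Corollary 1, take the same generators over $\Z$. Indecomposability, the
condition $u\notin NV$ and the values of the two invariants all follow by
localizing at $p$.

\section*{Proof of Theorem 3}

Let $G=\gp a\times\gp b\cong C_2\times C_2$. For each of the four characters
$\chi$, let $K_\chi$ be the corresponding lattice of rank one, and put
$e_\chi=\frac14\sum_g\chi(g)g$. Write $x_\chi=e_\chi x$ and
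$\widetilde M=\bigoplus_\chi e_\chi M$, so that
$4\widetilde M\subset M\subset\widetilde M$.

\begin{lemma}
There are finitely many lattices of each rank, up to isomorphism. Completion at
$2$ is a bijection from the isomorphism classes of $KG$-lattices to those of
$\Z_2G$-lattices.
\end{lemma}

\begin{proof}
Fix the ranks $d_\chi$ of the $e_\chi M$. The isomorphism classes correspond to
the orbits of $\prod_\chi GL_{d_\chi}(K)$ on those submodules of
$\bigoplus_\chi(K_\chi/4K_\chi)^{d_\chi}$ that project onto all four summands.
The units of $\Z/4$ are $\pm1$, so $GL_d(K)\to GL_d(\Z/4)$ is onto. Hence this
finite set of orbits does not depend on $K$.
\end{proof}

This bijection respects direct sums. Completion also preserves $H^2$ and its
restriction maps. \emph{We may therefore assume that $K=\Z_2$.}

We use the following standard facts on syzygies and Tate cohomology
\cite{Be,Br,CR}.
\begin{itemize}
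\item An indecomposable lattice has a local endomorphism ring.
\item The kernel $\Omega M$ of the projective cover defines a permutation of the
nonfree indecomposable lattices, and $(\Omega^kM)^*\cong\Omega^{-k}(M^*)$.
\item There are isomorphisms $\hH^j(G,\Omega^kM)\cong\hH^{j-k}(G,M)$, compatible
with restriction to subgroups.
\item An isomorphism $\Omega^dM\cong M$ gives a unit of degree $d$ in the ring
$\hH^*(G,\End_KM)$. The image of $H^2(G,K)$ in this ring is central.
\end{itemize}

Put
\[
A=\Bigl\{\sum c_\chi e_\chi:\text{all }c_\chi\in K\text{ have the same parity}\Bigr\},
\qquad
A'=\Bigl\{\sum c_\chi e_\chi: c_\chi\in K,\ \sum c_\chi\in2K\Bigr\}.
\]
Then $A'\cong A^*$ and $2A'=\m$. Both lattices are indecomposable, since the only
idempotents of $\bigoplus Ke_\chi$ preserving either of them are $0$ and $1$.
With $\sigma=\sum_gg$ we have $A=KG+K\sigma/2$ and $A/KG\cong\F_2$. The
generators $1$ and $\sigma/2$ give
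\[
\Omega A\cong\{r\in KG: r\sigma/2\in KG\}=\m\cong A'.
\]
The resolutions preceding Theorem 3 have all matrix entries in $\m$, so they are
minimal. Hence
\[
\Delta_n\cong\Omega^{-2n}K,\qquad W_n\cong\Omega^{n+1}A,\qquad
W_n^*\cong\Omega^{-n}A.
\]
The resolutions also show that, rationally, $\Delta_n$ is $K\oplus(KG)^n$ and
$W_n$ is $(KG)^{n+1}$. So the lattices in the table are faithful and have the
stated ranks.

\begin{lemma}
Let $M$ be an indecomposable lattice other than $KG$, $K_\chi$, $A$ and $A'$.
Then the socle of $M/2M$ equals its radical.
\end{lemma}

\begin{proof}
We first note that $\sigma M\subset2M$. Otherwise $\ell(\sigma m)$ is a unit for
some $m\in M$ and some linear $\ell\colon M\to K$. The map
$x\mapsto\sum_g\ell(g^{-1}x)g$ then sends $m$ to a unit of $KG$ and splits off a
free summand. Since $\sigma$ spans the square of the radical of $\F_2G$, the
radical of $M/2M$ lies in its socle. Also $2\widetilde M\subset M$, because
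$4e_\chi\equiv\sigma\pmod{2KG}$.

For the reverse inclusion, suppose that $m\in M\setminus\m M$ is fixed modulo
$2M$. The elements $\frac12(1-g)m$ and $\frac12(1+g)m$, for $g\ne1$, are the six
sums of two of the $m_\chi$, and they lie in $M$. So all $m_\chi$ have the same
class in the $\F_2$-space $\widetilde M/M$.

Suppose that this class is nonzero. Take a linear form $\mu$ on $\widetilde M/M$
equal to $1$ on it, and lift the induced forms $e_\chi M\to\F_2$ to
$\mu_\chi\colon e_\chi M\to K$. We obtain homomorphisms
\[
A'\to M,\quad\sum c_\chi e_\chi\mapsto\sum c_\chi m_\chi;\qquad
M\to A',\quad x\mapsto\sum\mu_\chi(x_\chi)e_\chi.
\]
Their composite multiplies the four coordinates by units, so it is an
automorphism of $A'$. Thus $M\cong A'$, which is excluded.

Hence all $m_\chi$ lie in $M$, and one of them, say $m_\rho$, lies outside
$\m M$. If $m_\rho\notin2e_\rho M$, then $Km_\rho$ is a direct summand of $M$,
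which is excluded. So $m_\rho=2z_\rho$ for some $z\in M$. Take a linear map
$\varphi\colon M\to\F_2$ with $\varphi(\m M)=0$ and $\varphi(m_\rho)=1$. As
$2e_\chi-2e_\rho\in\m$, the value $\varphi(2x_\chi)$ does not depend on $\chi$
for $x\in M$. Lift the forms $w\mapsto\varphi(2w)$ on $e_\chi M$ to
$\nu_\chi\colon e_\chi M\to K$. We obtain homomorphisms
\[
A\to M,\quad c\mapsto cz;\qquad
M\to A,\quad x\mapsto\sum\nu_\chi(x_\chi)e_\chi.
\]
Again the composite multiplies the coordinates by units. Thus $M\cong A$, which
is also excluded.
\end{proof}

\begin{lemma}
An indecomposable lattice $M$ carrying a special class is isomorphic to
$\Omega^kK_\chi$ or $\Omega^kA$ for some $k\in\Z$.
\end{lemma}

\begin{proof}
Suppose not. Since $M$ is not free, Lemma 5 applies to every $\Omega^kM$. Let
$r_k$ be the rank of $\Omega^kM$ and $g_k$ its minimal number of generators. Then
$r_k+r_{k+1}=4g_k$. The radical of $\Omega^kM/2\Omega^kM$ has codimension $g_k$.
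Its socle has dimension $g_{k-1}$, since this is the minimal number of generators
of the dual lattice. So $r_k=g_k+g_{k-1}$, and therefore
\[
g_{k+1}-g_k=g_k-g_{k-1}\qquad(k\in\Z).
\]
A positive arithmetic progression indexed by $\Z$ is constant. Thus all
$\Omega^kM$ have the same rank, and by Lemma 4 we have $\Omega^{2d}M\cong M$ for
some $d>0$.

Let $\eta$ be a unit of degree $2d$ in $E=\hH^*(G,\End_KM)$, and let
$\zeta\in H^2(G,K)$ be the class of the character with kernel $\gp a$. The ring
$E^0$ is a finite quotient of a local ring, so $\eta^{-1}\zeta^d$ is invertible
or nilpotent. As $\zeta$ is central, it is itself invertible or nilpotent in $E$.
But $\zeta$ restricts to zero on $\gp a$, and to the invertible periodicity class
on $\gp b$. Hence the ring $\hH^*(H,\End_KM)$ is zero for $H=\gp a$ or for
$H=\gp b$. Its module $\hH^*(H,M)$ is then zero, so no class is special.
\end{proof}

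It remains to find the special classes on these lattices. By the K\"unneth
formula, $H^d(G,\F_2)$ for $d\ge0$ and $H^{2d}(G,K)$ for $d\ge1$ are both
identified with $\F_2[x,y]_d$, where $x$ and $y$ are the coordinates on
$G=\F_2^2$. Restriction to $\gp g$ is evaluation at $g$. No linear form equals
$1$ at all three nonzero points. For $d\ge2$ the forms with this property make up
the set $\mathcal S_d$, which has $2^{d-2}$ elements.

In negative degrees, restriction to a subgroup $H$ of order $2$ is zero, with
coefficients in $K$ or in $\F_2$. Indeed, corestriction is then injective,
because it is the map on homology induced by the inclusion of a direct factor.
The composite of restriction and corestriction is multiplication by $2$, which
annihilates these groups.

Let $M=\Omega^kK_\chi$. A special class requires $\hH^{2-k}(H,K_\chi)\ne0$ for
all three subgroups $H$. Taking $H\subset\ker\chi$ shows that $k$ is even. Then
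$\chi$ must be trivial on every $H$. So $H^2(G,M)=\hH^{2-k}(G,K)$, and there are
no special classes for $k>2$ or $k=0$. For $k=-2n$ with $n\ge1$ we obtain the
first row of the table. For $k=2$ the special classes are the generators of
$\hH^0(G,K)=\Z/4$, which gives the third row.

Let $M=\Omega^kA$. Since $A/KG\cong\F_2$, we have
$H^2(G,M)=\hH^{2-k}(G,\F_2)$, compatibly with restriction. There are no special
classes for $k>2$ or $k=1$. For $k=-n$ with $n\ge0$ we obtain the second row, and
for $k=2$ the fourth. \qed

\begin{remark}
The number $t$ counts classes, and it can exceed the number of isomorphism types
of groups. Interchanging $a$ and $b$ induces an automorphism of the resolution
$P$, and hence a semilinear automorphism of $\Delta_2$. This automorphism
exchanges the two special classes $x^3+x^2y+y^3$ and $x^3+xy^2+y^3$. The two
corresponding groups of dimension $9$ are therefore isomorphic.
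\end{remark}

\end{document}
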